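# The Singleton bound for locally repairable codes proves its own tightness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silberstein, Rawat, Koyluoglu and Vishwanath bounded the distance of a vector locally repairable code. They showed that a Gabidulin code followed by local MDS codes attains the bound. We prove both statements in full from one pigeonhole argument. The point is that the rows of a single codeword span a locally repairable code over the base field. The upper bound, applied to that code, is the required lower bound on the weight of the codeword. No erasure patterns have to be analysed.

## 1. The theorem

Fix integers $r\ge1$ and $\delta\ge2$. For integers $t\ge0$ put
$$\varphi(t)=t+\lfloor t/r\rfloor(\delta-1).$$

Let $C\subseteq\Sigma^n$ be a code over a finite alphabet, with at least two words and minimum Hamming distance $d(C)$. It has **$(r,\delta)$-locality** if its coordinates are covered by sets $\Gamma_1,\Gamma_2,\dots$ of size at most $r+\delta-1$, on each of which any two codewords either agree or differ in at least $\delta$ places. The sets may overlap, and $C$ need not be linear.

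Two facts are immediate. Locality implies $d(C)\ge\delta$. It is also preserved by passing to a subcode and deleting coordinates that are constant on that subcode.

**Theorem 1 (the bound).** *If $C\subseteq\Sigma^n$ has $(r,\delta)$-locality and $|C|>|\Sigma|^t$ for an integer $t\geq 0$, then $n\ge d(C)+\varphi(t)$.*

In [1], a file of $M$ symbols from a field $F$ is stored on $n$ nodes of $\alpha$ symbols each. Thus $\Sigma=F^\alpha$ and $|C|=|F|^M$, and weights and distances count nodes. Put $k=\lceil M/\alpha\rceil$. Theorem 1 with $t=k-1$ is the bound of [1]:
$$d(C)\le n-\varphi(k-1)=n-\left\lceil\frac M\alpha\right\rceil+1-\left(\left\lceil\frac M{r\alpha}\right\rceil-1\right)(\delta-1).\tag{1}$$
The entropy definition of distance in [1] agrees with ours. For a uniform file, a set of nodes has entropy below $M$ exactly when two distinct codewords agree on it.

**The construction** (Construction I of [1]). Let $F=\mathbb F_{q^m}$ and $N=\alpha L$, where $1\le M\le N\le m$. Fix $\theta_1,\dots,\theta_N\in F$ that are linearly independent over $\mathbb F_q$.

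1. Encode the file $(a_0,\dots,a_{M-1})\in F^M$ as the Gabidulin codeword
$$c=(f(\theta_1),\dots,f(\theta_N)),\qquad f(X)=\sum_{i=0}^{M-1}a_iX^{q^i}.$$
2. Cut $c$ into $L$ data nodes of $\alpha$ symbols. Form groups of $r$ consecutive nodes, the last group possibly smaller. Append $\delta-1$ parity nodes to each group, using any $\mathbb F_q$-linear MDS array code of distance $\delta$.

The stored word is $cG$, where $G$ is a block-diagonal $N\times n\alpha$ matrix over $\mathbb F_q$ of rank $N$. Its row space $P\subseteq(\mathbb F_q^\alpha)^n$ is the product of the local codes, so $P$ has $(r,\delta)$-locality. The stored words form an $F$-linear code $C\subseteq(F^\alpha)^n$ of length
$$n=L+\lceil L/r\rceil(\delta-1)=\delta+\varphi(L-1).\tag{2}$$

**Theorem 2 (the main theorem of [1]).** *The code $C$ has $|F|^M$ words and $(r,\delta)$-locality. It attains (1) whenever*
$$r\mid L\qquad\text{or}\qquad L\bmod r\ \ge\ k\bmod r\ >\ 0.\tag{3}$$

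## 2. Earlier proofs, and what is new

**The bound.** For scalar linear codes, (1) is due to Gopalan, Huang, Simitci and Yekhanin [3] when $\delta=2$, and to Prakash, Kamath, Lalitha and Kumar [4] in general. Papailiopoulos and Dimakis [5] treated vector codes with $\delta=2$. The general case is stated in [1] and proved in [2]; see also the independent work [6].

The standard proof grows a union of repair sets while tracking its rank or entropy, and then adjusts the last step. For nonlinear codes with $\delta=2$ there are combinatorial proofs by Forbes and Yekhanin [7], Cadambe and Mazumdar [8], and Tamo and Barg [9]. A recent version of the growing argument, for nonlinear codes and all $\delta$, appears in [10].

**Optimality of the construction.** The proof in [1] converts node erasures into rank erasures, asserts which erasure pattern is worst, and checks five subcases.

The shortest earlier treatment we know is that of Kamath et al. [11]. They express the distance through the least $\rho$ such that every $\rho$ nodes of $G$ have rank at least $M$. They then read off $\rho$ from the rank accumulation profile of the local codes. Their local codes are identical, so the smaller last group is not covered.

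Kadhe and Sprintson [12] and Kim and Lee [13] extend the rank-erasure analysis to scalar codes with unequal localities. Martínez-Peñas and Kschischang [14] prove the stronger property of maximal recoverability, using sum-rank erasure correction. Other constructions attain the scalar bound over smaller fields [9, 15, 16], but those results concern different codes.

**What is new.** The earlier proofs for this construction need two separate combinatorial arguments. One proves the bound. The other finds the least rank that can survive a given number of erasures. Our contribution is to remove the second argument by *deducing Theorem 2 from Theorem 1*. To our knowledge this deduction is new. We also shorten the proof of Theorem 1.

| Step | In [1, 2] | Here |
|---|---|---|
| Upper bound | Iterative construction tracking entropy | A fixed ordering and one pigeonhole |
| Rank surviving in a group | Evaluation points and the MDS property | Not needed |
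| Worst erasure pattern | Asserted, then evaluated | Not needed |
| Matching the two bounds | Five subcases | One identity between floors |

The ingredients are classical. Taking repair sets one after another comes from [3], and an argument depending only on the repair sets appears in [9]. The rank estimate for $c$ is Gabidulin's [17]. The correspondence between words over an extension field and subcodes over the base field goes back at least to Kløve [18]. Applying a length bound to a subcode is a standard way to estimate generalized Hamming weights; for these weights in codes with locality, see [19].

The proofs below rely on no cited result. They use only elementary linear algebra and the bound on the number of roots of a polynomial.

## 3. The proofs

### Proof of Theorem 1

List the coordinates block by block, the $j$-th block being
$$B_j=\Gamma_j\setminus(\Gamma_1\cup\dots\cup\Gamma_{j-1}).$$
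Call a coordinate *free* if at least $\delta-1$ coordinates follow it in its own block. Each block has at most $r$ free coordinates.

*The first coordinate at which two codewords differ is free.* Indeed, if it lies in $B_j$, the two words differ in at least $\delta-1$ further coordinates of $\Gamma_j$. These come later in the list, and $\Gamma_j\subseteq B_1\cup\dots\cup B_j$, so they lie in $B_j$.

Since $|C|>|\Sigma|^t$, two distinct codewords agree on the first $t$ free coordinates (on all of them, if there are fewer). Their first difference $p$ is free, so at least $t$ free coordinates precede it. Together with $p$, these meet at least $\lceil (t+1)/r\rceil=\lfloor t/r\rfloor+1$ blocks. Each such block, other than that of $p$, lies before $p$ and ends with $\delta-1$ coordinates that are not free. So at least $\varphi(t)$ coordinates precede $p$, and $d(C)\le n-\varphi(t)$. ∎

### Proof of Theorem 2

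Take a nonzero file, with polynomial $f$ and stored word $x=cG$. Fix a basis of $F$ over $\mathbb F_q$ and write each entry of $c$ as a column. This gives an $m\times N$ matrix $A$ over $\mathbb F_q$. The map $f$ is $\mathbb F_q$-linear and has at most $q^{M-1}$ roots. Rank–nullity on the span of the $\theta_i$ therefore gives
$$\operatorname{rank}A\ \ge\ N-(M-1)\ >\ \alpha(L-k).$$

Writing the entries of $x$ as columns gives the matrix $AG$. Let $W$ be its row space. Then:

- $W$ is a subcode of $P$;
- $\dim W=\operatorname{rank}A$, since the rows of $G$ are independent;
- a node is zero in $x$ exactly when it is zero in every word of $W$.

In particular $x\ne0$, and in each group $x$ is either zero or has at least $\delta$ nonzero nodes. By linearity, $C$ has $|F|^M$ words and $(r,\delta)$-locality.

Now delete from $W$ the nodes at which $x$ is zero. What remains is a code of length $\operatorname{wt}(x)$ over the alphabet $\mathbb F_q^\alpha$. It has $(r,\delta)$-locality, hence distance at least $\delta$, and it has more than $(q^\alpha)^{L-k}$ words. **Theorem 1, applied to this code, gives**
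$$\operatorname{wt}(x)\ge\delta+\varphi(L-k).$$
Combining this with (1) and (2),
$$\delta+\varphi(L-k)\ \le\ d(C)\ \le\ \delta+\varphi(L-1)-\varphi(k-1).\tag{4}$$

Condition (3) says precisely that $(k-1)\bmod r\le(L-1)\bmod r$. Equivalently,
$$\left\lfloor\frac{L-k}r\right\rfloor=\left\lfloor\frac{L-1}r\right\rfloor-\left\lfloor\frac{k-1}r\right\rfloor.\tag{5}$$
So the two ends of (4) are equal. ∎

## 4. Consequences

The two theorems are now proved. We add the reformulation given in [1] and two by-products of the argument.

### Prescribed length

In [1] the result is also stated in terms of $n$. Write $n=a(r+\delta-1)+b$ with $0\le b<r+\delta-1$.

- If $b=0$, take $L=ar$.
- If $b-(\delta-1)\ge k\bmod r>0$, take $L=ar+b-(\delta-1)$.

In both cases (2) and (3) hold. So the construction with $N=\alpha L\ge M$ and any $m\ge N$ has length $n$ and attains (1). These are the values of $N$ and the field sizes in [1].

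The requirement $M\le\alpha L$ loses nothing. If any code with these parameters and $(r,\delta)$-locality exists, Theorem 1 gives $\delta+\varphi(k-1)\le n=\delta+\varphi(L-1)$, and so $k\le L$.

The local codes exist whenever $q^\alpha\ge r+\delta-1$: take Reed–Solomon codes over $\mathbb F_{q^\alpha}$. For $\delta=2$, a single parity works for every $q$.

### The exact distance

**Corollary 3.** *For all parameters, the construction has $d(C)=\delta+\varphi(L-k)$. If (3) fails, it misses (1) by exactly $\delta-1$.*

*Proof.* Requiring the last $k-1$ data nodes to vanish imposes $\alpha(k-1)<M$ homogeneous linear conditions on the file, so some nonzero file satisfies them. The other $u=L-k+1$ data nodes lie in the first $\lceil u/r\rceil$ groups. The stored word therefore has weight at most
$$u+\lceil u/r\rceil(\delta-1)=\delta+\varphi(L-k),$$
which is the lower bound in (4). If (3) fails, the right side of (5) exceeds the left by one, so the two ends of (4) differ by $\delta-1$. ∎

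### Arbitrary inner codes

The lower bound never used that the groups are disjoint or that the local codes are MDS. The same proof therefore gives a more general statement.

**Corollary 4.** *Let $P\subseteq(\mathbb F_q^\alpha)^n$ be any $\mathbb F_q$-linear code of dimension $N=\alpha L$ with $(r,\delta)$-locality, and let $G$ be a generator matrix of $P$. Let $C$ consist of the words $cG$, with $c$ as in step 1. Then $C$ has $|F|^M$ words and $(r,\delta)$-locality, and*
$$d(C)\ge d(P)+\varphi(L-k).$$
*If $P$ attains (1) for its own dimension and (3) holds, then $C$ attains (1).*

*Proof.* Repeat the proof of Theorem 2, using $d(W)\ge d(P)$ in place of $d(W)\ge\delta$. If $P$ attains the bound, then $d(P)=n-\varphi(L-1)$, and (5) gives $d(C)\ge n-\varphi(k-1)$. ∎

## References

1. N. Silberstein, A. S. Rawat, O. O. Koyluoglu, S. Vishwanath, *Optimal locally repairable codes via rank-metric codes*, ISIT 2013; arXiv:1301.6331.
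2. A. S. Rawat, O. O. Koyluoglu, N. Silberstein, S. Vishwanath, *Optimal locally repairable and secure codes for distributed storage systems*, IEEE Trans. Inf. Theory 60 (2014); arXiv:1210.6954.
3. P. Gopalan, C. Huang, H. Simitci, S. Yekhanin, *On the locality of codeword symbols*, IEEE Trans. Inf. Theory 58 (2012), 6925–6934.
4. N. Prakash, G. M. Kamath, V. Lalitha, P. V. Kumar, *Optimal linear codes with a local-error-correction property*, ISIT 2012; arXiv:1202.2414.
5. D. S. Papailiopoulos, A. G. Dimakis, *Locally repairable codes*, ISIT 2012, 2771–2775.
6. G. M. Kamath, N. Prakash, V. Lalitha, P. V. Kumar, *Codes with local regeneration*, arXiv:1211.1932.
7. M. Forbes, S. Yekhanin, *On the locality of codeword symbols in non-linear codes*, arXiv:1303.3921.
8. V. Cadambe, A. Mazumdar, *An upper bound on the size of locally recoverable codes*, arXiv:1308.3200.
9. I. Tamo, A. Barg, *A family of optimal locally recoverable codes*, IEEE Trans. Inf. Theory 60 (2014), 4661–4676.
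10. S. Li, H. Wei, M. Xiong, *Moment-based linear programming bounds for locally recoverable codes*, arXiv:2608.05758.
11. G. M. Kamath, N. Silberstein, N. Prakash, A. S. Rawat, V. Lalitha, O. O. Koyluoglu, P. V. Kumar, S. Vishwanath, *Explicit MBR all-symbol locality codes*, arXiv:1302.0744.
12. S. Kadhe, A. Sprintson, *Codes with unequal locality*, arXiv:1601.06153.
13. G. Kim, J. Lee, *Locally repairable codes with unequal local erasure correction*, arXiv:1701.07340.
14. U. Martínez-Peñas, F. R. Kschischang, *Universal and dynamic locally repairable codes with maximal recoverability via sum-rank codes*, arXiv:1809.11158.
15. I. Tamo, D. S. Papailiopoulos, A. G. Dimakis, *Optimal locally repairable codes and connections to matroid theory*, arXiv:1301.7693.
16. O. Kolosov, A. Barg, I. Tamo, G. Yadgar, *Optimal LRC codes for all lengths $n\le q$*, arXiv:1802.00157.
17. E. M. Gabidulin, *Theory of codes with maximum rank distance*, Probl. Inf. Transm. 21 (1985), 1–12.
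18. T. Kløve, *The weight distribution of linear codes over $GF(q^l)$ having generator matrix over $GF(q)$*, Discrete Math. 23 (1978), 159–168.
19. J. Hao, S.-T. Xia, B. Chen, F.-W. Fu, *On the weight hierarchy of locally repairable codes*, arXiv:1702.05848.
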